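\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\bpc}{\noindent {\em Proof of Claim~\theclaim. }}
\newcommand{\epc}{This proves Claim~\theclaim.}
\newcommand{\sm}{\setminus}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{(Theta, triangle)-free and (even hole, $K_t$)-free graphs with
  no long claw: a short proof of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A \emph{theta} is a subdivision of $K_{2,3}$, an \emph{even hole} is
  an induced cycle with an even number of vertices, and $S_{k,k,k}$ is
  the subdivision of $K_{1,3}$ whose three legs have $k$ edges each.
  Pilipczuk, Sintiari, Thomass\'e and Trotignon bounded the treewidth
  of (theta, triangle, $S_{k,k,k}$)-free graphs and of (even hole,
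  pyramid, $K_t$, $S_{k,k,k}$)-free graphs.

  We give a short proof of both results, with smaller bounds: the
  treewidth is less than $192k^3$ in the first class, and less than
  $96(t-1)(t-2)k^3$ in the second (for $t\geq 3$), where pyramids may
  in fact be allowed. The main step shows that in these graphs, the
  neighborhoods of at most $4k+2$ vertices are enough to hit a bramble.
  The only results used without proof are Menger's theorem and the
  duality between treewidth and brambles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider finite simple graphs. We say that $G$ \emph{contains} $H$
when $H$ is isomorphic to an induced subgraph of $G$, and that $G$ is
\emph{$H$-free} otherwise. Being $(H_1,\dots,H_m)$-free means being
$H_i$-free for each $i$. A \emph{hole} is an induced cycle on four or
more vertices, and it is \emph{even} if its length is even. A
\emph{theta} is a subdivision of $K_{2,3}$. The tree $S_{i,j,k}$ is
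obtained from three paths of lengths $i$, $j$ and $k$, its
\emph{legs}, by identifying one end of each into a single vertex, its
\emph{center}. The \emph{claw} is $S_{1,1,1}$.

The layered wheels of Sintiari and Trotignon~\cite{ST} show that
(theta, triangle)-free graphs and (even hole, $K_4$)-free graphs can
have arbitrarily large treewidth. Pilipczuk, Sintiari, Thomass\'e and
Trotignon~\cite{PSTT} proved that the treewidth becomes bounded when
some $S_{i,j,k}$ is excluded as well, provided that in the second case
one also excludes the graphs known as pyramids (we shall not need their
definition). For $i,j\leq k$, every $S_{i,j,k}$-free graph is
$S_{k,k,k}$-free, so it is enough to consider $S_{k,k,k}$ with
$k\geq 1$. Writing $R(\cdot,\cdot)$ for Ramsey numbers, the bounds
of~\cite{PSTT} are:
\begin{itemize}
\item $2R(3,4k-1)^3-1$ for (theta, triangle, $S_{k,k,k}$)-free graphs;
\item $(t-1)R(t,4k-1)^3-1$ for (even hole, pyramid, $K_t$,
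  $S_{k,k,k}$)-free graphs.
\end{itemize}
The purpose of this note is to give a simpler proof.

\subsection*{Results}

We prove the following for all $k\geq 1$ and $t\geq 3$ (when $t\leq 2$,
a $K_t$-free graph has no edge and there is nothing to prove):
\begin{itemize}
\item (theta, triangle, $S_{k,k,k}$)-free graphs have treewidth less
  than $192k^3$;
\item (even hole, $K_t$, $S_{k,k,k}$)-free graphs have treewidth less
  than $96(t-1)(t-2)k^3$.
\end{itemize}
These are Theorems~\ref{th:ttf} and~\ref{th:ehf}. They imply the two
bounds of~\cite{PSTT} for all values of $k$ and $t$, as we check at the
end of Section~\ref{sec:tw}.

To bound the treewidth, we hit an arbitrary bramble with few vertices.
We first hit it with the neighborhoods of at most $4k+2$ vertices,
namely those near the two ends of a suitable induced path. We then
replace each of these neighborhoods by a small separator.

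\subsection*{Earlier proofs and related results}

The proof in~\cite{PSTT} goes through minimal separators. It bounds the
treewidth in terms of their size by means of potential maximal cliques,
classifies the ways two vertices can attach to a hole in each of the
two classes, and deduces by an induction with many cases that a large
minimal separator yields a so-called span-wheel. None of these steps is
needed here, and we do not reprove the intermediate results
of~\cite{PSTT} on minimal separators and span-wheels.

Boundedness also follows from several later and more general theorems.
The triangle-free case is an instance of the dichotomy of Lozin and
Razgon~\cite{LR}, whose proof relies on a decomposition theorem for
graphs with no large block and on an earlier theorem for bounded
degree. Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl~\cite{AACHS}
bounded the treewidth of (theta, prism, $K_t$, $F$)-free graphs for
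every forest $F$, so it was already known that pyramids may be allowed.
This was extended, with a bound polynomial in $t$, by Chudnovsky,
Codsi, Hajebi and Spirkl~\cite{CCHS}. Recently, Hajebi and
Spirkl~\cite{HS} bounded the tree-independence number of graphs that
exclude a subdivided claw, a complete bipartite graph and the line
graphs of all subdivisions of a wall. The proofs of these three
theorems are much longer than the one below.

\subsection*{Origin of the ideas}

Our overall plan is not new. The conversion of a separator made of few
neighborhoods into a small one, after deleting a clique, is due to
Chudnovsky, Gartland, Hajebi, Lokshtanov and
Spirkl~\cite[Section~9]{CGHLS}. The proof of Theorem~\ref{th:main} is
their argument, phrased with brambles. Lemma~\ref{l:path} is the path
argument of Gy\'arf\'as~\cite{Gy} (see~\cite{CPPT} for its use with
separators). Looking at the initial segments of disjoint paths, as in
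Lemma~\ref{l:sep}, comes from~\cite{LR}. Lemma~\ref{l:deg} is a greedy
embedding in the spirit of~\cite{GST}; see~\cite{SSS} for a much more
general result of this kind.

The closest work to our main step, Lemma~\ref{l:dom}, is that of
Chudnovsky, Codsi, Lokshtanov, Milani\v c and
Sivashankar~\cite{CCLMS}. They prove that $S_{k,k,k}$-free graphs with
no line graph of a large subdivided wall have balanced separators
contained in few neighborhoods. As we do, they start from a shortest
Gy\'arf\'as path and look at vertices with exactly two neighbors on it.
They go on with the three-in-a-tree theorem, extended strip
decompositions and the grid theorem. What we add is that in our classes
all this can be avoided: \emph{both} ends of a shortest Gy\'arf\'as
path attach to the large component, so the path closes into a hole, and
one more attachment gives a contradiction.

\subsection*{Outline of the paper}

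Section~\ref{sec:bramble} recalls what we need about brambles.
Section~\ref{sec:dom} contains the main step. In Section~\ref{sec:tw},
we separate non-adjacent vertices by small sets and conclude.

\subsection*{Notation}

All paths are induced, and the \emph{length} of a path is its number of
edges. For a path $P$, we write $P^*$ for its set of internal vertices,
and $aPb$ for its subpath between $a$ and $b$. We identify an induced
subgraph with its vertex set. For $X\subseteq V(G)$, the set $N[X]$
consists of $X$ and of all vertices with a neighbor in $X$, and
$N(X)=N[X]\sm X$. Two sets are \emph{anticomplete} if they are disjoint
and no edge joins them, and they \emph{touch} otherwise. Throughout,
$k$ is a positive integer.

\section{Treewidth and brambles}
\label{sec:bramble}

A \emph{bramble} of $G$ is a family $\B$ of non-empty connected sets of
vertices that pairwise touch. A set \emph{hits} $\B$ if it meets every
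member of $\B$.

\begin{theorem}[Seymour and Thomas~\cite{SeTh}]
  \label{th:duality}
  A graph has treewidth less than $w$ if and only if each of its
  brambles is hit by a set of at most $w$ vertices.
\end{theorem}

Suppose that $X$ does not hit $\B$. The members of $\B$ that are
disjoint from $X$ are connected and pairwise touch, so they all lie in
the same component of $G\sm X$. We denote this component by $D(X)$. If
$X\subseteq X'$ and $X'$ does not hit $\B$, then $D(X')\subseteq D(X)$.

\begin{lemma}
  \label{l:path}
  For every non-empty bramble $\B$ of a graph $G$, there is a path $P$
  such that $N[P]$ hits $\B$.
\end{lemma}

\begin{proof}
  Suppose not. Choose a longest path $P=p_1\dots p_n$ such that
  $p_n\in N[D]$, where $D=D(N[P\sm p_n])$. Such a path exists, because
  any single vertex of $D(\emptyset)$ qualifies. Set $D'=D(N[P])$. The
  set $D\cup\{p_n\}$ is connected and strictly includes $D'$, so some
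  vertex $p$ of it is in $N(D')$. As $D'$ is a component of
  $G\sm N[P]$, we have $p\in N(P)$. In particular $p\neq p_n$, so
  $p\in D$, and hence $p_n$ is the only neighbor of $p$ in $P$. Now
  $p_1\dots p_np$ contradicts the choice of $P$.
\end{proof}

\section{Hitting a bramble with few neighborhoods}
\label{sec:dom}

A \emph{generalized prism} consists of a hole $H$ and a path
$R=z\dots r$ disjoint from $H$, possibly with $z=r$, such that for some
vertex-disjoint edges $ab$ and $a'b'$ of $H$, the edges between $R$ and
$H$ are exactly $za$, $zb$, $ra'$ and $rb'$.

We use the following observation twice.

\begin{lemma}
  \label{l:claw}
  Let $L$ and $M$ be disjoint paths in an $S_{k,k,k}$-free graph.
  Suppose that $M$ has length at least $k$ and has an end $r$ such that
  $M\sm r$ is anticomplete to~$L$. If $r$ has a neighbor in $L$, but
  none among the first $k$ or the last $k$ vertices of $L$, then $r$
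  has exactly two neighbors in $L$, and they are adjacent.
\end{lemma}

\begin{proof}
  Let $a$ and $b$ be the first and the last neighbor of $r$ along $L$.
  If $a=b$, there is an $S_{k,k,k}$ centered at $a$, with two legs
  along $L$ and one along $M$. If $a$ and $b$ are distinct and
  non-adjacent, there is one centered at $r$: one leg follows $L$
  backward from $a$, one follows $L$ forward from $b$, and one follows
  $M$. So $a$ and $b$ are consecutive on $L$.
\end{proof}

\begin{lemma}
  \label{l:dom}
  Let $G$ be a (generalized prism, $S_{k,k,k}$)-free graph and let $\B$
  be a bramble of $G$. Then there is a set $Y$ of at most $4k+2$
  vertices such that $N[Y]$ hits $\B$.
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  Suppose not; in particular $\B$ is not empty. By Lemma~\ref{l:path},
  we may choose a shortest path $P=p_1\dots p_n$ such that $N[P]$ hits
  $\B$. Then $n>4k+2$. Let $Y$ consist of the first $2k+1$ and the last
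  $2k+1$ vertices of $P$. By the choice of $P$, the set $N[P^*]$ does
  not hit $\B$. We set $D=D(N[P^*])$, so $D$ is anticomplete to $P^*$
  and disjoint from $P$.

  \begin{claim}
    \label{c:three}
    The set $N(D)$ contains $p_1$, $p_n$, and a vertex $z\notin P$ that
    has a neighbor in $P$ but none in $Y$.
  \end{claim}

  \bpc By the choice of $P$, some $B_1\in\B$ is disjoint from
  $N[P\sm p_1]$. So $B_1$ lies in $D$ and meets $N[p_1]$, which gives
  $p_1\in N(D)$. Symmetrically, $p_n\in N(D)$.

  By assumption, some $B\in\B$ is disjoint from $N[Y]$. Since $B$ meets
  $N[P]$, it meets $N[P^*]$, so $B\not\subseteq D$. But $B$ is
  connected and touches $B_1\subseteq D$, so it has a vertex $z$ in
  $N(D)$. As $D$ is a component of $G\sm N[P^*]$, we have
  $z\in N(P^*)$, and as $z\in B$, we have $z\notin N[Y]$. \epc

  \medskip

  Let $p_i$ and $p_j$ be the first and the last neighbor of $z$ along
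  $P$. We have $2k+2\leq i\leq j\leq n-2k-1$.

  \begin{claim}
    \label{c:z}
    The neighbors of $z$ in $P$ are $p_i$ and $p_{i+1}$.
  \end{claim}

  \bpc Take a path from $z$ to $p_n$ with interior in $D$, and extend
  it along $P$ back to $p_{n-k+1}$. This gives a path $M$ of length at
  least $k$. Set $L=p_2Pp_{j+k}$. Since $j+k\leq n-k-1$ and $D$ is
  anticomplete to $P^*$, the set $M\sm z$ is anticomplete to $L$. So
  Lemma~\ref{l:claw} applies to $L$, $M$ and $z$. \epc

  \medskip

  Let $Q$ be a path from $p_1$ to $p_n$ with interior in $D$, so that
  $H=P\cup Q$ is a hole. The set $D\cup\{z\}$ is connected and meets
  $Q$. In it, let $R=z\dots r$ be a shortest path from $z$ to a vertex
  $r$ that has a neighbor in $Q$ (possibly $r=z$). Then $R$ is disjoint
  from $H$, the set $R\sm r$ is anticomplete to $Q$, and $R\sm z$ is
  anticomplete to $P^*$.

  \begin{claim}
    \label{c:r}
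    The vertex $r$ has exactly two neighbors in $Q$, and they are
    adjacent.
  \end{claim}

  \bpc Consider the paths
  \[
    L=p_{k+1}Pp_1Qp_nPp_{n-k}
    \quad\text{and}\quad
    M=rRzp_iPp_{i-k+1}.
  \]
  The first $k$ and the last $k$ vertices of $L$ form the set $L\sm Q$.
  They belong to $Y\cap P^*$, so they have no neighbor in $R$. Since
  $i-k+1\geq k+3$ and $i\leq n-k-2$, the subpath $p_iPp_{i-k+1}$ of $H$
  is anticomplete to $L$. Hence $M\sm r$ is anticomplete to $L$. As $M$
  has length at least $k$, Lemma~\ref{l:claw} applies to $L$, $M$ and
  $r$. \epc

  \medskip

  By Claims~\ref{c:z} and~\ref{c:r}, $H$ and $R$ form a generalized
  prism, a contradiction.
\end{proof}

\section{Bounding the treewidth}
\label{sec:tw}

We treat the two classes together. For an integer $c\geq 2$, let $\C_c$
be the class of (theta, generalized prism, $K_{c+1}$)-free graphs in
which any two non-adjacent vertices have at most $c$ common neighbors.
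It is closed under taking induced subgraphs.

\begin{lemma}
  \label{l:inC}
  Every (theta, triangle)-free graph is in $\C_2$. For $t\geq 3$, every
  (even hole, $K_t$)-free graph is in $\C_{t-1}$.
\end{lemma}

\begin{proof}
  A generalized prism contains a triangle. In a triangle-free graph,
  two non-adjacent vertices and three of their common neighbors induce
  $K_{2,3}$, which is a theta. This gives the first statement.

  Two of the three paths of a theta have the same parity and form an
  even hole. The same holds in a generalized prism, for $R$ and the two
  paths obtained from $H$ by removing the edges $ab$ and $a'b'$:
  any two of them, of lengths $\ell$ and $\ell'$, induce a cycle of
  length $\ell+\ell'+2$. Finally, in a $K_t$-free graph with no hole of
  length~4, the common neighbors of two non-adjacent vertices form a
  clique, so there are fewer than $t$ of them.
\end{proof}

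\begin{lemma}
  \label{l:deg}
  Every $S_{k,k,k}$-free graph $G\in\C_c$ with clique number
  $\omega\geq 1$ has a vertex of degree at most $c(\omega-1)(3k-2)$.
\end{lemma}

\begin{proof}
  We use induction on $\omega$, the case $\omega=1$ being clear. Let
  $\omega\geq 2$ and set $\delta=c(\omega-2)(3k-2)$. By the induction
  hypothesis, every non-empty set $C$ included in some neighborhood
  $N(x)$ has a vertex with at most $\delta$ neighbors in $C$.

  Suppose first that $G$ is claw-free. Let $x$ be a non-isolated
  vertex, and let $y\in N(x)$ have at most $\delta$ neighbors in
  $N(x)$. Then $N(x)\sm N[y]$ is a clique, of size at most $\omega-1$.
  So $x$ has degree at most $\delta+\omega\leq\delta+c$.

  Otherwise, let $T$ be a largest induced subdivision of the claw whose
  legs have length at most $k$. Some leg has length less than $k$. Let
  $y$ be its leaf, let $x$ be the neighbor of $y$ in $T$, and set
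  $U=T\sm\{x,y\}$, so that $|U|\leq 3k-2$. Let $C$ be the set of
  vertices of $N(x)\sm U$ with no neighbor in $U$. We have $y\in C$,
  and any vertex of $C$ can replace $y$ in $T$. So we may assume that
  $y$ has at most $\delta$ neighbors in $C$. Every neighbor $w$ of $y$
  outside $C$ has a neighbor in $U$: this is clear if $w=x$, and
  otherwise $T\cup\{w\}$ would contradict the maximality of $T$. Since
  $y$ has at most $c$ common neighbors with each vertex of $U$, its
  degree is at most $\delta+c(3k-2)$.
\end{proof}

From now on, we set
\[
  d=c(c-1)(3k-2) \quad\text{and}\quad s=8dk+4.
\]
By Lemma~\ref{l:deg}, in an $S_{k,k,k}$-free graph of $\C_c$, any $m$
vertices induce at most $dm$ edges.

\begin{lemma}
  \label{l:sep}
  Let $u$ and $v$ be distinct non-adjacent vertices of an
  $S_{k,k,k}$-free graph $G\in\C_c$. Then there is a set
  $X\subseteq V(G)\sm\{u,v\}$ with $|X|\leq s$ such that $u$ and $v$
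  are in different components of $G\sm X$.
\end{lemma}

\begin{proof}
  If not, Menger's theorem gives $s+1$ internally disjoint paths from
  $u$ to $v$, which we may take to be induced. Call \emph{stub} of such
  a path the set of its first $k$ internal vertices, or its whole
  interior if it has fewer. Let $\Gamma$ be the graph whose vertices
  are the stubs, two of them being adjacent when they touch. Any $m$
  stubs cover at most $km$ vertices of $G$, so they induce at most
  $dkm$ edges of $\Gamma$. Hence every non-empty subgraph of $\Gamma$
  has a vertex of degree at most $2dk$, and $\Gamma$ is
  $(2dk+1)$-colorable. As $s+1>4(2dk+1)$, some five stubs are pairwise
  anticomplete. If three of them have $k$ vertices, they form an
  $S_{k,k,k}$ with $u$. Otherwise, three of them are whole interiors,
  and they form a theta with $u$ and $v$.
\end{proof}

\begin{theorem}
  \label{th:main}
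  Every $S_{k,k,k}$-free graph $G\in\C_c$ has treewidth less than
  $96c(c-1)k^3$.
\end{theorem}

\begin{proof}
  Let $\B$ be a bramble of $G$. Call a vertex $v$ \emph{light} if there
  is a set $X_v$ of at most $s$ vertices such that every member of $\B$
  that meets $N[v]$ also meets $X_v$.

  Of any two non-adjacent vertices $u$ and $v$, one is light. Indeed,
  let $X$ be given by Lemma~\ref{l:sep}. If $X$ hits $\B$, then both
  are light. Otherwise, one of them, say $v$, is not in $D(X)$. Since
  $v\notin X$, the set $N[v]$ is disjoint from $D(X)$, and we may take
  $X_v=X$. So the vertices that are not light form a clique $K$, and
  $|K|\leq c$.

  The members of $\B$ that are disjoint from $K$ form a bramble of
  $G\sm K$. By Lemma~\ref{l:dom} applied in $G\sm K$, they all meet
  $N[Y]$ for some set $Y$ of at most $4k+2$ light vertices. Therefore
  $K\cup\bigcup_{y\in Y}X_y$ hits $\B$. Its size is at most
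  \begin{align*}
    c+(4k+2)s &= c(c-1)(96k^3-16k^2-32k)+c+16k+8\\
              &\leq 96c(c-1)k^3,
  \end{align*}
  and Theorem~\ref{th:duality} completes the proof.
\end{proof}

Together, Lemma~\ref{l:inC} and Theorem~\ref{th:main} give the two
results announced in the introduction.

\begin{theorem}
  \label{th:ttf}
  Let $k\geq 1$. The treewidth of every (theta, triangle,
  $S_{k,k,k}$)-free graph is at most $192k^3-1$.
\end{theorem}

\begin{theorem}
  \label{th:ehf}
  Let $k\geq 1$ and $t\geq 3$. The treewidth of every (even hole,
  $K_t$, $S_{k,k,k}$)-free graph is at most $96(t-1)(t-2)k^3-1$.
\end{theorem}

It remains to compare these bounds with those of~\cite{PSTT}. Let
$t\geq 3$ and $c=t-1$. The disjoint union of $4k-2$ copies of $K_c$
shows that
\[
  R(t,4k-1)\geq c(4k-2)+1\geq (2c+1)k.
\]
With $x=c-1\geq 1$, we have $(2c+1)^3=8x^3+36x^2+54x+27>96x$. Hence
\[
  96(t-1)(t-2)k^3<(t-1)R(t,4k-1)^3,
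\]
and the case $t=3$ reads $192k^3<2R(3,4k-1)^3$.

\end{document}
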